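\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lz}{\underline z}
\newcommand{\uz}{\overline z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}

\title[A free-boundary problem for two cell populations]{Existence, uniqueness and rigorous derivation of a free-boundary problem for two mechanically interacting cell populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the free-boundary problem that Lorenzi, Murray and Ptashnyk derived formally from a chain of proliferating and non-proliferating cells. They proved existence of a solution for smooth data and nondegenerate diffusion. We prove global existence for measurable initial densities, bounded above and below, and for monotone Lipschitz force laws that may degenerate to any order. The solution is unique under a mild condition on any one of the force law, the growth rate and the initial data. This covers the original setting, the Hertz law with rough data, and all force laws with piecewise monotone or generic data. We then prove that the individual-based model with random cell division converges to the free-boundary problem. In the original setting, with a number of cells of order $1/\eps$, the errors in the cell positions, the free boundaries and the rescaled cell number are of order $\eps^{1/2}$, uniformly on bounded time intervals and with Gaussian tails. A matching lower bound for the cell number shows that this order is optimal.
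\end{abstract}

\maketitle

\section{Introduction}
The mechanics of a growing tissue can be described either by following each cell or by partial differential equations for the cell densities. For a single population in one dimension, the two descriptions were linked formally in~\cite{BPS,M09,M12}. Lorenzi, Murray and Ptashnyk~\cite{LMP} considered a proliferating population in contact with a non-proliferating one that has different mechanical properties. They arrived at a problem with two free boundaries, in which the density jumps across the interface between the populations. Their Theorem~3.1 gives a solution when the initial densities are of class $C^3$ and the diffusion coefficients are bounded away from zero above the equilibrium density. The latter hypothesis excludes, for instance, the Hertz contact law. Uniqueness is not addressed in~\cite{LMP}, and a rigorous derivation from a probabilistic discrete model is left there as a research perspective.

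In this paper we remove both hypotheses from the existence theorem. We prove uniqueness of weak solutions under any one of three conditions, one of which always holds in the setting of~\cite{LMP}, and for generic data when none of them is imposed. For nondegenerate force laws we identify exactly the data for which the solution is strong up to the initial time. Finally, we derive the free-boundary problem from the individual-based model with random cell division, with an error estimate of optimal order.

Segregated solutions of related systems, driven by a common pressure that depends on the total density, were constructed in~\cite{BDM,BGHP} and, in Lagrangian variables, in~\cite{SS}. Their travelling waves were recently studied in~\cite{FCCL}. Deterministic nearest-neighbour approximations of scalar diffusion equations are analysed in~\cite{DM,FR,GT}, and a particle scheme for a balance law with a source in~\cite{RS}. To our knowledge, neither uniqueness for the problem of~\cite{LMP} nor its derivation from a chain of randomly dividing cells has been proved before.

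We work in a mass coordinate normalised by the current number of cells, so that both free boundaries are fixed and proliferation becomes a nonlocal transport term. In this coordinate a single stability inequality gives uniqueness and controls the stochastic model. For strongly degenerate force laws we use instead an $L^1$ estimate in a coordinate attached to the interface. We also rely on classical tools: Minty's monotonicity argument, Harten's total variation argument~\cite{Harten}, the duality method for filtration equations~\cite{Vazquez} and De Giorgi's iteration.

Section~\ref{sec:model} describes the models. Section~\ref{sec:wp} contains the existence and uniqueness result, and Section~\ref{sec:limit} the continuum limit. Section~\ref{sec:examples} applies them to specific force laws, and Section~\ref{sec:disc} lists what remains open.

\section{Formulation of the individual-based model and of the corresponding free-boundary problem}\label{sec:model}

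\subsection{The individual-based model}
The cell centres are $0=r_0<r_1<\dots<r_n$. We call $(r_{i-1},r_i)$ the $i$th gap. It has type $l(i)=A$ for $i\le m$ and type $l(i)=B$ for $m<i\le n$. We write $f_l=F_l/\eta_l$ for the force law of population $l$ divided by its damping coefficient.

\paragraph{Mechanical interactions.}
It is convenient to give each gap a weight $\mu_i>0$ and to introduce a parameter $\beta\ge0$. The centres move according to
\begin{equation}\label{chain}
\nu_i\dot r_i=u_i-u_{i+1},\qquad u_i=f_{l(i)}(z_i),\qquad z_i=\frac{r_i-r_{i-1}}{\mu_i},\qquad i=1,\dots,n,
\end{equation}
where $u_{n+1}=0$, $\nu_i=(\mu_i+\mu_{i+1})/2$ for $i<n$, and $\nu_n=\mu_n/2+\beta$. The system of~\cite[Section~2.1]{LMP} is the case $\mu_i=1$, $\beta=1/2$. Multiplying lengths by $\eps$ and times by $\eps^2$ turns it into the case $\mu_i=\eps$, $\beta=\eps/2$.

\paragraph{Cell proliferation.}
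Let $g$ be the proliferation rate in the rescaled time. Put $g_i=g(z_i)$ for $i\le m$ and $g_i=0$ for $i>m$. In the \emph{individual-based model} all weights equal $\eps$ and the $i$th gap divides at rate $g_i$. At a division a new centre is inserted at the midpoint of the gap, the centres are relabelled, and $m$ and $n$ increase by one. This random rule, of the kind used in~\cite{BPS}, takes the place of the formal reindexing in~\cite{LMP}.

To construct solutions we also use a deterministic \emph{growing chain}, in which no gap divides and instead $\dot\mu_i=g_i\mu_i$.

\subsection{The free-boundary problem}
Let $\Omega_A(t)=(0,s_1(t))$, $\Omega_B(t)=(s_1(t),s_2(t))$ and $G(\rho)=g(1/\rho)$. Put $u=f_l(1/\rho_l)$ in $\Omega_l(t)$, so that $\partial_xu=D_l(\rho_l)\partial_x\rho_l$ with $D_l(\rho)=-f_l'(1/\rho)/\rho^2$. The problem is
\begin{equation}\label{FBP}
\begin{aligned}
&\partial_t\rho_A=\partial_x^2u+G(\rho_A)\rho_A&&\text{in }\Omega_A(t),\\
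&\partial_t\rho_B=\partial_x^2u&&\text{in }\Omega_B(t),\\
&\partial_xu=0&&\text{at }x=0,\\
&u(t,s_1^-)=u(t,s_1^+),\quad s_1'=-\frac{\partial_xu(t,s_1^-)}{\rho_A}=-\frac{\partial_xu(t,s_1^+)}{\rho_B}\quad&&\text{at }x=s_1(t),\\
&s_2'=-\partial_xu/\rho_B,\quad \beta s_2'=u&&\text{at }x=s_2(t),
\end{aligned}
\end{equation}
with $s_j(0)=s_j^*$ and $\rho_l(0,\cdot)=\rho_l^0$. For $\beta=1/2$ this is the problem of~\cite[Definition~3.2]{LMP}, with the pinned end at the origin. In the rescaled variables that problem corresponds to $\beta=\eps/2$. We treat all $\beta\ge0$.

\section{An existence and uniqueness result for the free-boundary problem}\label{sec:wp}

\begin{assumption}\label{ass}
There are intervals $I_l=[\lz_l,\uz_l]\subset(0,\infty)$, $l=A,B$, and a number $U>0$ with the following properties.
\begin{itemize}
\item[(i)] $f_l$ is Lipschitz and nonincreasing on $I_l$, with $f_l(\lz_l)=U$ and $f_l(\uz_l)=0$.
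\item[(ii)] $g$ is Lipschitz and nonnegative on $I_A$, with $g(\lz_A)=0$.
\item[(iii)] $g$ is constant on every interval on which $f_A$ is constant.
\item[(iv)] $0<s_1^*<s_2^*$, and $1/\rho_l^0$ is measurable with values in $I_l$.
\end{itemize}
\end{assumption}

We call the force laws \emph{nondegenerate} if $|f_l'|\ge c>0$ a.e.\ on $I_l$ for $l=A,B$. The hypotheses of~\cite[Theorem~3.1]{LMP} imply nondegeneracy and Assumption~\ref{ass}, with $1/\uz_l$ the equilibrium density. Indeed, their lower bound on $D_l$ gives $f_l(0^+)=\infty$, so every sufficiently large $U$ is admissible.

We fix an arbitrary $T>0$, extend $\rho_l$ by zero outside $\Omega_l(t)$, and write $u^0$ for the initial value of $u$. We put $G_A=G$ and $G_B=0$.

\begin{definition}\label{def}
A weak solution of~\eqref{FBP} consists of continuous functions $0<s_1<s_2$ on $[0,T]$ and measurable densities with $1/\rho_l\in I_l$ in $\Omega_l(t)$, such that $u(t,\cdot)\in H^1(0,s_2(t))$ for a.e.\ $t$, the function $\partial_xu$ is square integrable in $(t,x)$, and
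\begin{gather}
\int\rho_l(t)\varphi\,dx=\int\rho_l^0\varphi\,dx+\int_0^t\!\!\int_{\Omega_l(\tau)}\big(G_l(\rho_l)\rho_l\varphi-\partial_xu\,\varphi'\big)\,dx\,d\tau,\label{weak}\\
\beta\,(s_2(t)-s_2^*)=\int_0^tu(\tau,s_2(\tau))\,d\tau\label{weakbc}
\end{gather}
for all $t\in[0,T]$, $\varphi\in C^1(\mathbb R)$ and $l=A,B$.
\end{definition}

By integration by parts, every solution in the sense of~\cite{LMP} is a weak solution, provided $U$ is large enough for $I_l$ to contain the range of $1/\rho_l$. For uniqueness we use any one of the following conditions.
\begin{itemize}
\item[(U1)] $f_A$ is strictly decreasing, $|f_A'|\ge cf_A^\theta$ a.e.\ for some $c>0$ and $\theta\in[0,1/2)$, and $g(\uz_A)>0$.
\item[(U2)] $|g(a)-g(b)|\le C|f_A(a)-f_A(b)|$ for all $a,b\in I_A$.
\item[(U3)] Either $\rho_A^0$ and $\rho_B^0$ are piecewise monotone, with finitely many pieces, or $f_A$ is strictly decreasing and $f_A^{-1}(u^0)\in BV(0,s_2^*)$.
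\end{itemize}
Condition (U2) always holds for nondegenerate force laws, and hence in the setting of~\cite{LMP}.

\begin{theorem}\label{thm:wp}
Let $\beta\ge0$ and let Assumption~\ref{ass} hold.
\begin{itemize}
\item[(i)] Problem~\eqref{FBP} has a weak solution on $[0,T]$.
\item[(ii)] The weak solution is unique if one of \textup{(U1)}, \textup{(U2)}, \textup{(U3)} holds. In all cases, the initial densities for which uniqueness fails form a meagre set, for the $L^1$ metric, among those satisfying Assumption~\ref{ass}\textup{(iv)}.
\item[(iii)] If the force laws are nondegenerate, then \eqref{FBP} holds almost everywhere and, for every $\tau\in(0,T)$,
\begin{equation}\label{reg}
s_j\in W^{1,4}(\tau,T),\quad \partial_x\rho_l\in L^\infty(\tau,T;L^2(\Omega_l(t))),\quad \partial_t\rho_l,\ \partial_x^2u\in L^2(\tau,T;L^2(\Omega_l(t))).
\end{equation}
If $D_l$ is Lipschitz, $\partial_x^2\rho_l$ also belongs to the last space. One can take $\tau=0$ if and only if $u^0\in H^1(0,s_2^*)$ and, in the case $\beta=0$, $u^0(s_2^*)=0$.
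\end{itemize}
\end{theorem}

For Lipschitz $D_l$, part (iii) gives the conclusion of~\cite[Theorem~3.1]{LMP} with $H^1$ data in place of $C^3$ data and $W^{1,4}$ in place of $W^{1,3}$. The continuity of $u^0$ at $s_1^*$ is also used in the proof given there.

\begin{proof}
The proof has six steps. Positive constants $c$ and $C$ may depend on $T$ and on the data, but not on approximation parameters. In Steps 3 and 4 they are uniform for $\beta$ in bounded sets. We write $\|\cdot\|$ for the norm of $L^2(0,2)$.

\medskip\noindent{\it Step 1: Lagrangian formulation.}
Let $N(t)=\int\rho_A\,dx$ and $M=\int\rho_B\,dx$. By~\eqref{weak}, $M$ is constant. Set
\[
\xi_*=1+\frac{M}{M+\beta},\qquad J_A=(0,1),\qquad J_B=(1,\xi_*),\qquad
w=\begin{cases}N(t)&\text{on }(0,1),\\ M+\beta&\text{on }(1,2).\end{cases}
\]
For $\xi\le\xi_*$ define $X(t,\xi)\in[0,s_2(t)]$ by $\int_0^X(\rho_A+\rho_B)\,dx=\int_0^\xi w$, and regard $u$ as a function of $(t,\xi)$. On $[\xi_*,2]$ put $X=s_2(t)$ and extend $u$ as an affine function vanishing at $2$. This extra interval acts as a rigid block carrying the drag $\beta$. Note that $s_j(t)=X(t,j)$ for $j=1,2$. We claim that Definition~\ref{def} is equivalent to
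\begin{gather}
\begin{gathered}
X(t,0)=0,\qquad z:=\partial_\xi X/w\in I_l\ \text{ on }J_l,\qquad z=0\ \text{ on }(\xi_*,2),\\
u\in L^2(0,T;H^1(0,2)),\qquad u(t,2)=0,
\end{gathered}\label{L1}\\
u=f_l(z)\ \text{ on }J_l,\label{L2}\\
\partial_tX=v-\Theta\,\partial_\xi X,\qquad N'=\gamma N,\label{L3}
\end{gather}
with the initial values $X^0,N^0$ determined by the data. Here
\[
v=-\frac{\partial_\xi u}{w},\qquad\gamma=\int_0^1g(z)\,d\xi,\qquad\Theta(t,\xi)=\int_0^{\min\{\xi,1\}}\big(g(z)-\gamma\big)\,d\xi'.
\]

For a weak solution only \eqref{L3} needs proof. The choice $\varphi=1$ in~\eqref{weak} gives $N'=\gamma N$. Testing with primitives of compactly supported functions shows that $\Xi=N^{-1}\int_0^x\rho_A$ is locally in $H^1$, with $\partial_t\Xi=\partial_xu/N+\Theta(t,\Xi)$ in $\Omega_A(t)$ and $\partial_t\Xi=0$ elsewhere. For $\phi\in C[0,1]$ it follows that
\[
\frac d{dt}\int_0^1X\phi\,d\xi=\frac d{dt}\int_0^\infty\!\!\int_{\Xi(t,x)}^1\phi\,d\xi\,dx=-\int_0^{s_1}\phi(\Xi)\,\partial_t\Xi\,dx=\int_0^1(v-\Theta\,\partial_\xi X)\phi\,d\xi .
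\]
The same computation applies on $J_B$. On $(\xi_*,2)$, equation~\eqref{L3} is equivalent to $u$ being affine together with~\eqref{weakbc}.

Conversely, \eqref{L1} and \eqref{L3} imply that $X$ is continuous and belongs to $H^1$. Since $\Theta$ vanishes at $0$ and $1$,
\[
\frac d{dt}\Big(N\int_0^1\varphi(X)\,d\xi\Big)=N\int_0^1\big(\varphi'(X)v+g(z)\varphi(X)\big)\,d\xi .
\]
This is \eqref{weak} for $l=A$, and the case $l=B$ is the same without growth.

For a triple $(X,N,u)$ that satisfies only~\eqref{L1}, we define the \emph{defect} $e$ by $e=u-f_l(z)$ on $J_l$ and $e=0$ on $(\xi_*,2)$.

\medskip\noindent{\it Step 2: a compactness principle.}
Let $(X^k,N^k,u^k)$ satisfy~\eqref{L1} with parameters $M^k\to M$ and $\beta^k\to\beta$, and with initial values converging to $X^0,N^0$. Assume that
\begin{itemize}
\item[(a)] $N^k$, $1/N^k$ and $\int_0^T\|v^k\|^2dt$ are bounded, and $\int_0^T\|e^k\|^2dt\to0$;
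\item[(b)] the time-integrated equations~\eqref{L3}, the first one tested against any fixed monomial in $\xi$, hold up to errors that tend to zero uniformly on $[0,T]$.
\end{itemize}
We show that a subsequence of $(X^k,N^k)$ converges uniformly to a weak solution, with $f_l(z^k)\to u$ in $L^2$.

By (a) and (b), $N^k$ and each moment of $X^k$ differ by $o(1)$ from a bounded sequence in $C^{1/2}[0,T]$. Since $X^k$ is uniformly Lipschitz in $\xi$, a subsequence of $(X^k,N^k)$ converges uniformly to some $(X,N)$. Then $z^k(t)\rightharpoonup z(t)$ for every $t$. We may also assume that $u^k\rightharpoonup u$ in $L^2(0,T;H^1)$, so the limit satisfies~\eqref{L1}. For $0\le\chi\in C_c^1(J_l)$,
\[
\iint\chi u^k\,\partial_\xi(X^k-X)=-\iint\partial_\xi(\chi u^k)\,(X^k-X)\to0 .
\]
As $e^k\to0$, $w^k\to w$ and $z^k\rightharpoonup z$, this gives $\iint\chi w\,(f_l(z^k)-f_l(z))(z^k-z)\to0$. The function $f_l$ is monotone and Lipschitz, so $f_l(z^k)\to f_l(z)$ in measure, and~\eqref{L2} follows. By Assumption~\ref{ass}(iii), $g$ is a continuous function of $f_A$. Hence $g(z^k)\to g(z)$ in $L^2$, and we can pass to the limit in~\eqref{L3}.

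\medskip\noindent{\it Step 3: existence.}
Consider any configuration of the chain~\eqref{chain} with $z_i\in I_{l(i)}$. We give the $i$th gap the density $1/z_i$ and define $N$, $M$, $w$, $X$ as in Step 1. Then $X$ is piecewise affine, with $X(\xi_i)=r_i$ at the points $\xi_i$ given by $\int_0^{\xi_i}w=\mu_1+\dots+\mu_i$. Let $v$ be the piecewise affine function with $v(\xi_i)=\dot r_i$, constant on $[\xi_*,2]$, and put $u(\xi)=\int_\xi^2wv$. Then \eqref{L1} holds. Summing~\eqref{chain} gives $u(\xi_i)=u_i-\mu_i\dot r_i/2$, so $|e|\le\mu_i(|\dot r_{i-1}|+|\dot r_i|)$ on $(\xi_{i-1},\xi_i)$. With $h=\max_i\mu_i$ and $\cK=\sum_i\nu_i\dot r_i^2$, we obtain
\begin{equation}\label{consist}
|u|\le5U,\qquad\int_0^2wv^2\,d\xi\le\cK,\qquad\int_0^2we^2\,d\xi\le4h^2\cK .
\end{equation}

Now divide each of $(0,s_1^*)$ and $(s_1^*,s_2^*)$ into $k$ gaps of equal mass, take these masses as weights, and run the growing chain. Then $z_i(0)$ is the mean of $z(0,\cdot)$ over $(\xi_{i-1},\xi_i)$, and
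\begin{equation}\label{zdot}
\mu_i\dot z_i=\dot r_i-\dot r_{i-1}-\dot\mu_iz_i .
\end{equation}
Extend $f_l$ and $g$ by constants outside their intervals. The right-hand side of~\eqref{zdot} is nonpositive when $z_i\ge\uz_{l(i)}$ and nonnegative when $z_i\le\lz_{l(i)}$. Hence $z_i$ stays in $I_{l(i)}$ and the solution is global. Moreover $N^0\le N\le C$ and $h\le C/k$. Summation by parts gives
\begin{equation}\label{energy}
\dot{\mathcal E}+\cK\le C\sum_i\dot\mu_i,\qquad\text{where }\ \mathcal E=\sum_i\mu_i\int_{z_i}^{\uz_{l(i)}}f_{l(i)}\ge0 .
\end{equation}
Thus $\int_0^T\cK\,dt\le C$, and (a) follows from~\eqref{consist}. Finally, $\dot\xi_i=\Theta(t,\xi_i)$, and $X$, $v$, $\Theta$ are affine between the points $\xi_i$. Therefore \eqref{L3} holds exactly. Step 2 yields a weak solution, which proves (i). From now on $(X,N,u)$ denotes this solution.

\medskip\noindent{\it Step 4: uniqueness under \textup{(U1)} or \textup{(U2)}.}
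Put $\Lambda(t)=\int_0^1u^{-\theta}d\xi$ under (U1) and $\Lambda=1$ under (U2). We first show that
\begin{equation}\label{Lambda}
\int_0^T\Lambda\,dt\le C .
\end{equation}
Assume (U1). Since $|(f_A^{1-\theta})'|\ge c$, for $a,b\in I_A$ with $f_A(a)>0$ we have
\begin{equation}\label{secant}
|a-b|\le C\,|f_A(a)^{1-\theta}-f_A(b)^{1-\theta}|\le Cf_A(a)^{-\theta}\,|f_A(a)-f_A(b)| .
\end{equation}
Let $\kappa\in(0,1)$ be so small that $g\ge g(\uz_A)/2$ wherever $f_A\le\kappa$. The function $S(z)=\int_{\lz_A}^z(\kappa-f_A)_+$ satisfies $S(z)\le(z-\lz_A)(\kappa-f_A(z))_+$ and, by~\eqref{secant}, $0\le S\le C\kappa^{3/2}$. In the growing chain put $\Psi_i=\frac12(\kappa-u_i)_+^2$. By~\eqref{zdot} and the convexity of $u\mapsto(\kappa-u)_+^2$, for $i\le m$,
\[
\frac d{dt}\big(\mu_iS(z_i)\big)+c\,\mu_i(\kappa-u_i)_+\le\frac{\Psi_{i+1}-\Psi_i}{\nu_i}-\frac{\Psi_i-\Psi_{i-1}}{\nu_{i-1}},
\]
the last term being absent for $i=1$. Multiply by $\chi_i=\min\{1,\kappa^{-1/2}\sum_{j=i}^{m-1}\nu_j\}$ and sum over $i\le m$. Since $\chi_m=0$, the right-hand side becomes $\sum_{i<m}c_i(\Psi_{i+1}-\Psi_i)$, where $c_i=(\chi_i-\chi_{i+1})/\nu_i\in[0,\kappa^{-1/2}]$ is nondecreasing in $i$. By Abel summation this is at most $c_{m-1}\Psi_m\le\kappa^{3/2}$. Also $|\dot\chi_i|\le\max g$, and the gaps with $\chi_i<1$ have total weight at most $\kappa^{1/2}+h$. Integrating in time and letting $k\to\infty$, we find
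\[
\int_0^T\!\!\int_0^1(\kappa-u)_+\,d\xi\,dt\le C\kappa^{3/2}.
\]
So the subset of $(0,T)\times J_A$ where $u\le\kappa/2$ has measure at most $C\kappa^{1/2}$. As $\theta<1/2$, this proves~\eqref{Lambda}.

Next let $(\tilde X,\tilde N,\tilde u)$ be any triple satisfying~\eqref{L1} with parameters $\tilde M,\tilde\beta$, such that $|\tilde u|\le5U$ and $c\le\tilde w\le C$. Define $Y=\tilde X-X$ and
\[
\cH=\frac12\int_0^2\big(wY^2+(\tilde w-w)^2\big)d\xi,\qquad
\cD=\sum_{l}\int_{J_l\cap\tilde J_l}w\,|f_l(\tilde z)-f_l(z)|\,|\tilde z-z|\,d\xi .
\]
If the second triple satisfies~\eqref{L3}, then $\cH'$ equals
\[
\mathcal G=\frac{N'}2\int_0^1Y^2+\int_0^2wY(\tilde v-v)-N\int_0^1Y\big(\tilde\Theta\,\partial_\xi\tilde X-\Theta\,\partial_\xi X\big)+(\tilde N-N)(\tilde\gamma\tilde N-\gamma N).
\]
We claim that, whether or not it satisfies~\eqref{L3},
\begin{equation}\label{stab}
\mathcal G+\tfrac12\cD\le C\big(1+\Lambda+\|\tilde v\|\big)\cH+C\|\tilde e\|+C|\tilde\xi_*-\xi_*| .
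\end{equation}

Since $Y$ vanishes at $0$ and $\tilde u-u$ vanishes at $2$,
\begin{equation}\label{mech}
\int_0^2wY(\tilde v-v)=\int_0^2(\tilde u-u)\,\partial_\xi Y-\int_0^2(\tilde w-w)\,\tilde v\,Y .
\end{equation}
The last term is bounded by $C\|\tilde v\|\cH$, because $|\tilde w-w|^2\le2\cH$. On $J_l\cap\tilde J_l$ we have
\[
\tilde u-u=f_l(\tilde z)-f_l(z)+\tilde e,\qquad\partial_\xi Y=w(\tilde z-z)+(\tilde w-w)\tilde z .
\]
As $f_l$ is nonincreasing and Lipschitz, these sets contribute at most $-\cD+C(\cD\cH)^{1/2}+C\|\tilde e\|$ to the first term. The integrand of that term is bounded between $\xi_*$ and $\tilde\xi_*$, and it vanishes to the right of both points.

For the remaining terms, (U2) or~\eqref{secant}, together with the Cauchy--Schwarz inequality, gives
\begin{equation}\label{growth}
|\tilde\gamma-\gamma|+\sup_\xi|\tilde\Theta-\Theta|\le3\int_0^1|g(\tilde z)-g(z)|\,d\xi\le C(\Lambda\cD)^{1/2}.
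\end{equation}
Write $\tilde\Theta\,\partial_\xi\tilde X-\Theta\,\partial_\xi X=\Theta\,\partial_\xi Y+(\tilde\Theta-\Theta)\partial_\xi\tilde X$, and use $\int_0^1\Theta Y\partial_\xi Y=-\frac12\int_0^1Y^2\partial_\xi\Theta$. The terms of $\mathcal G$ other than~\eqref{mech} are then at most $C\cH+C(\Lambda\cD\cH)^{1/2}$. Young's inequality gives~\eqref{stab}.

If the second triple is a weak solution with the same data, then $\tilde e=0$, $\tilde\xi_*=\xi_*$ and $\cH(0)=0$. By~\eqref{Lambda}, \eqref{stab} and Gronwall's lemma, $\cH\equiv0$.

\medskip\noindent{\it Step 5: uniqueness under \textup{(U3)} and for generic data.}
We first prove that
\begin{equation}\label{TV}
\TV(z(t,\cdot);J_A)\le C\qquad\text{for all }t\in[0,T].
\end{equation}
Fix $k$, and suppose for the moment that $f_l\in C^1(I_l)$ with $f_l'<0$. Put $p_i=f_A^{-1}(u_i)$ for $1\le i\le n+1$, so that $p_i=z_i$ for $i\le m$. Equation~\eqref{zdot} takes the form
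\[
\dot p_i=P_i(p_{i+1}-p_i)-Q_i(p_i-p_{i-1})-g_ip_i,\qquad P_i,Q_i\ge0,\quad Q_1=0,\quad\dot p_{n+1}=0 .
\]
Let $V=\sum_{i=1}^n|p_{i+1}-p_i|$. As in~\cite{Harten}, the contribution of $P_i$ and $Q_i$ to $\dot V$ is bounded by a telescoping sum and is nonpositive. Since $zg(z)$ is Lipschitz, $\dot V\le C(1+V)$, with $C$ independent of $k$ and of $f_l$.

General force laws are uniform limits of such smooth ones with the same end values, and for fixed $k$ the solutions of the chain converge. Along this approximation $\limsup V(0)$ is bounded independently of $k$. Indeed, in the first case of (U3), the sequence $p_i(0)\in I_A$ consists of a bounded number of monotone runs. In the second case, the limit of $p_i(0)$ lies between the essential infimum and supremum of $f_A^{-1}(u^0)$ on the $i$th gap. Hence $\sum_{i<m}|z_{i+1}-z_i|\le C$, and~\eqref{TV} follows as $k\to\infty$.

Let $(\tilde X,\tilde N,\tilde u)$ be any weak solution with the same data. It suffices to show that the two solutions agree on $[0,\tau_0]$, where $\tau_0>0$ is fixed with $e^{\tau_0\max g}\le5/4$, since the argument can then be repeated. On this interval $N,\tilde N\in[N^0,5N^0/4]$.

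For each solution we use the coordinate $y=w(\xi-1)$, which is the mass measured from the interface. We extend $X$ oddly, and $z$ and $u$ evenly, across $y=-N(t)$. From~\eqref{L3} and $N'=\int_{-N}^0g(z)\,dy$ we obtain
\begin{equation}\label{yeq}
\partial_tX+\Gamma z+\partial_yu=0,\quad z=\partial_yX\quad\text{on }(-2N^0,M+\beta),\qquad\Gamma=-\int_{\min\{y,0\}}^0g(z)\,dy'\le0 .
\end{equation}
In this coordinate put $\zeta=\tilde z-z$ and
\[
E(t)=|\tilde N-N|+\int_{-5N^0/4}^M|\zeta|\,dy .
\]
For $-2N^0<y<-5N^0/4$, the mirror points $y'=-2\tilde N-y$ and $y''=-2N-y$ lie in $(-5N^0/4,0)$, and $\zeta(y)=\zeta(y')+z(y')-z(y'')$. By~\eqref{TV}, and because $\tilde\Gamma-\Gamma$ vanishes for $y\ge0$, it follows that
\begin{equation}\label{close}
\int_{-2N^0}^M|\zeta|\,dy+|\tilde N'-N'|+\TV\big((\tilde\Gamma-\Gamma)z;(-2N^0,M)\big)\le CE .
\end{equation}

For $y<M$ we have $\tilde u-u=-a\zeta$ with $0\le a\le C$. Fix $\tau\le\tau_0$ and $y_0\in(-2N^0,-3N^0/2)$. Let $\psi$ be smooth on $[0,\tau]\times[y_0,M]$, with
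\begin{equation}\label{dualbc}
\psi=0\ \text{ at }y_0,\qquad\psi+\beta\,\partial_y\psi=0\ \text{ at }M .
\end{equation}
Its affine $C^1$ extension to $[M,M+\beta]$ vanishes at $M+\beta$. Testing~\eqref{yeq} for both solutions with $\partial_y\psi$ gives
\begin{equation}\label{dual}
\begin{aligned}
\int_{y_0}^M\zeta\psi\Big|_{t=\tau}dy={}&\int_0^\tau\!\!\int_{y_0}^M\Big[\zeta\big(\partial_t\psi+\tilde\Gamma\partial_y\psi+a\,\partial_y^2\psi\big)+(\tilde\Gamma-\Gamma)z\,\partial_y\psi\Big]dy\,dt\\
&-\int_0^\tau(\tilde u-u)\,\partial_y\psi\Big|_{y=y_0}dt .
\end{aligned}
\end{equation}
Choose smooth $a_j\ge1/j$ with $\|a_j-a\|_{L^2}\le C/j$. Choose smooth $\Gamma_j\le0$, vanishing at $M$, with $|\partial_y\Gamma_j|\le C$ and $\Gamma_j\to\tilde\Gamma$ in $L^2$. Let $\psi$ solve
\[
\partial_t\psi+\Gamma_j\partial_y\psi+a_j\partial_y^2\psi=0
\]
with~\eqref{dualbc} and a fixed final value $\psi(\tau)\in C_c^\infty(y_0,M)$ such that $|\psi(\tau,y)|\le y-y_0$. Since $\Gamma_j\le0$, the function $y-y_0$ is a supersolution of this backward problem. Hence $|\psi|\le y-y_0$ and $|\partial_y\psi(t,y_0)|\le1$. Multiplication by $\partial_y^2\psi$ gives
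\[
\int_{y_0}^Ma_j|\partial_y^2\psi|^2\le\frac12\frac d{dt}\Big(\int_{y_0}^M|\partial_y\psi|^2+\beta\,|\partial_y\psi(t,M)|^2\Big)+C\int_{y_0}^M|\partial_y\psi|^2 .
\]
So $\partial_y\psi$ and $a_j^{1/2}\partial_y^2\psi$ are bounded in $L^2$ uniformly in $j$, and the term containing $\zeta$ on the right of~\eqref{dual} tends to zero. We integrate the next term by parts, use~\eqref{close}, and take the supremum over $\psi(\tau)$. This gives
\[
\int_{y_0}^M(y-y_0)|\zeta(\tau)|\,dy\le\int_0^\tau\big(CE+|\tilde u-u|(t,y_0)\big)\,dt .
\]
Averaging over $y_0$ and using~\eqref{close} again, we find $E(\tau)\le C\int_0^\tau E\,dt$. Thus $E\equiv0$, and the two solutions coincide.

For the last statement of (ii), let $\mathcal B_K$, $K\in\mathbb N$, be the set of initial densities that admit two weak solutions with
\[
\int_0^T\big(\|v\|^2+\|\tilde v\|^2\big)dt\le K,\qquad\sup|\tilde X-X|+\sup|\tilde N-N|\ge1/K .
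\]
By Step 2, $\mathcal B_K$ is closed. By uniqueness under (U3) it contains no step functions, so it is nowhere dense. Uniqueness fails only on $\bigcup_K\mathcal B_K$.

\medskip\noindent{\it Step 6: regularity.}
Let the force laws be nondegenerate. In the growing chain, $\cK=\sum_i(u_i-u_{i+1})^2/\nu_i$ and $\dot\nu_i\ge0$. Therefore
\[
\dot\cK\le2\sum_i\dot u_i(\dot r_i-\dot r_{i-1})=2\sum_i\mu_i\dot u_i(\dot z_i+g_iz_i)\le C-c\sum_i\mu_i\dot z_i^2\le C-c\,\|\partial_\xi v^k\|^2 .
\]
Since $\int_0^T\cK\,dt\le C$, there is a time in $(0,\tau)$ at which $\cK\le C/\tau$. In the limit $v(t,0)=0$ and
\[
v\in L^\infty(\tau,T;L^2(0,2))\cap L^2(\tau,T;H^1(0,2))\subset L^4(\tau,T;C[0,2]).
\]
By~\eqref{L3}, $s_j'=v(t,j)$. In the original variables $\partial_xu=-\rho_lv$, so the boundary and transmission conditions hold. The identities
\[
\partial_x\rho_l=-\frac{\rho_lv}{D_l(\rho_l)},\qquad\partial_x^2u=\frac{\rho_lv^2}{D_l(\rho_l)}-\rho_l\,\partial_xv
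\]
and the equations for $\rho_l$ give~\eqref{reg}. If $D_l$ is Lipschitz, they also give $|\partial_x^2\rho_l|\le C(v^2+|\partial_xv|)$.

Suppose that $u^0$ satisfies the condition in (iii). Then its extension from Step 1 lies in $H^1(0,2)$ and vanishes at $2$. Each $u_i(0)$ is a value of $u^0$ on $[\xi_{i-1},\xi_i]$, so $\cK(0)\le C\|\partial_\xi u^0\|^2$ by the Cauchy--Schwarz inequality. Hence $\tau=0$ is allowed.

Conversely, let \eqref{reg} hold with $\tau=0$. Then $u(t)$ converges weakly in $H^1(0,\xi_*)$, and so uniformly, along some sequence $t\to0$. Since $z(t)=f_l^{-1}(u(t))$ converges weakly to $z(0)$, the limit is $u^0$. Thus $u^0\in H^1$, and $u^0$ vanishes at $\xi_*=2$ if $\beta=0$.
\end{proof}

\section{Convergence of the individual-based model to the free-boundary problem}\label{sec:limit}
In this section we assume in addition that
\begin{equation}\label{inhib}
g(z)=0\qquad\text{for all }z\in I_A\text{ with }z\le2\lz_A ,
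\end{equation}
so that the two halves of a dividing gap remain in $I_A$. In the setting of~\cite{LMP} this follows from contact inhibition when $U$ is large.

We run the individual-based model with parameter $\beta^\eps\ge0$, and mark with a superscript $\eps$ the quantities associated with it in Step 3 above. In particular $N^\eps=\eps m$, $s_1^\eps=r_m$ and $s_2^\eps=r_n$. The initial configurations are deterministic, with $z_i\in I_{l(i)}$ and
\begin{equation}\label{init}
\sup_\xi|X^\eps(0)-X^0|^2+|N^\eps(0)-N^0|^2+|M^\eps-M|+|\beta^\eps-\beta|\le C_0\,\eps .
\end{equation}
Such configurations exist for all admissible data. One divides $J_A$ and $J_B$ into $\lceil N^0/\eps\rceil$ and $\lceil M/\eps\rceil$ equal parts and takes for $z_i$ the means of $z(0,\cdot)$.

\begin{theorem}\label{thm:limit}
Let Assumption~\ref{ass}, \eqref{inhib} and \eqref{init} hold.
\begin{itemize}
\item[(i)] As $\eps\to0$, the distance in the uniform norm from $(X^\eps,N^\eps)$ to the set of weak solutions tends to zero in probability. In particular, if the weak solution is unique, then $s_1^\eps$, $s_2^\eps$ and $N^\eps$ converge uniformly on $[0,T]$, in probability, to $s_1$, $s_2$ and $N$.
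\item[(ii)] Assume \textup{(U1)} or \textup{(U2)}. For all small $\eps$ and all $\lambda\ge1$, with probability at least $1-e^{-\lambda}$,
\begin{equation}\label{rate}
\sup_{t\le T}\big(\|X^\eps-X\|_{L^2(0,2)}+|N^\eps-N|\big)\le C\sqrt{\lambda\eps}.
\end{equation}
If the force laws are nondegenerate then, with the same probability,
\begin{equation}\label{rate2}
\sup_{t,\xi}|X^\eps-X|+\sum_l\|\rho_l^\eps-\rho_l\|_{L^1((0,T)\times\mathbb R)}\le C\sqrt{\lambda\eps},
\end{equation}
and in particular $\sup_t|s_j^\eps-s_j|\le C\sqrt{\lambda\eps}$. The constants are uniform for $\beta$ in bounded sets.
\item[(iii)] Assume \textup{(U1)} or \textup{(U2)}, and $N(T)>N^0$. Then $\sup_{t\le T}\operatorname{Var}N^\eps(t)\ge c\,\eps$ for small $\eps$. Hence no deterministic approximation achieves a better order in~\eqref{rate}.
\end{itemize}
\end{theorem}

The chain of~\cite{LMP} has $\beta^\eps=\eps/2$. Part (ii) applies to it both with $\beta=\eps/2$, which is the problem derived in~\cite{LMP}, and with the limiting value $\beta=0$.

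\begin{proof}
The proof has five steps.

\medskip\noindent{\it Step 1: pathwise bounds.}
By~\eqref{zdot} with $\dot\mu_i=0$ and by~\eqref{inhib}, each $z_i$ remains in $I_{l(i)}$. Between divisions $\partial_tX^\eps=v^\eps$, and divisions do not change $X^\eps$ on $[1,2]$. Hence $\frac d{dt}\int_1^2w^\eps X^\eps\,d\xi=u^\eps(t,1)\le5U$, and
\[
\lz_AN^\eps(t)\le X^\eps(t,1)\le\int_1^2X^\eps\,d\xi\le C .
\]
So $c/\eps\le m\le C/\eps$, and at most $C/\eps$ divisions occur in $[0,T]$. Each of them increases $\mathcal E$ by at most $C\eps$. By~\eqref{energy} and~\eqref{consist}, every realisation satisfies
\begin{equation}\label{path}
\int_0^T\|v^\eps\|^2dt\le C,\qquad\int_0^T\|e^\eps\|^2dt\le C\eps^2 .
\end{equation}

\medskip\noindent{\it Step 2: the effect of a division and proof of \textup{(i)}.}
Let $\Delta_j$ denote the change of a quantity when the $j$th gap divides. The point with label $\xi\in[0,1]$ receives the new label
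\[
\pi_j(\xi)=\frac{m\xi+H_j(\xi)}{m+1},\qquad H_j(\xi)=\min\{1,(m\xi-j+1)_+\}.
\]
Thus $|\pi_j(\xi)-\xi|\le C\eps$ and $|\Delta_jX^\eps|\le C\eps$. Since $\sum_jg_jH_j(\xi)=m\int_0^\xi g(z^\eps)$, we have
\[
\sum_jg_j\big(\pi_j(\xi)-\xi\big)=\frac m{m+1}\,\Theta^\eps(\xi).
\]
Moreover $\int_0^1\phi\,\Delta_jX^\eps=\int_0^1\partial_\xi X^\eps(\xi)\int_{\pi_j(\xi)}^\xi\phi\,d\xi'\,d\xi$. For Lipschitz $\phi$ we deduce that
\begin{equation}\label{comp}
\sum_jg_j\int_0^1\phi\,\Delta_jX^\eps=-\int_0^1\phi\,\Theta^\eps\partial_\xi X^\eps+O\big(\eps\|\phi\|_{W^{1,\infty}}\big),\qquad
\sum_jg_j\Delta_jN^\eps=\gamma^\eps N^\eps .
\end{equation}
Each error in condition (b) of the compactness principle is therefore $O(\eps)$ plus a martingale, whose jumps have size $O(\eps)$ and occur at rate $O(1/\eps)$. By Doob's inequality, the supremum of the error has mean square $O(\eps)$. Along any summable sequence of values of $\eps$, condition (b) thus holds almost surely, while (a) holds by~\eqref{path}. The compactness principle, applied to each realisation, proves (i).

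\medskip\noindent{\it Step 3: proof of~\eqref{rate}.}
Let $\cM$ be the compensated sum of predictable jumps $d_j$ that occur at the rates $g_j$, and suppose that $|d_j|\le Cb$ for a constant $b>0$. The process
\[
\exp\Big(\frac{\cM_t}b-\int_0^t\sum_jg_j\Big(e^{d_j/b}-1-\frac{d_j}b\Big)d\tau\Big)
\]
is a martingale of mean one. By the maximal inequality, with probability at least $1-e^{-\lambda}$,
\begin{equation}\label{expo}
\cM_t\le\lambda b+\frac C{b\eps}\int_0^t\max_jd_j^2\,d\tau\qquad\text{for all }t\le T .
\end{equation}

Define $Y$, $\cH$, $\cD$ and $\mathcal G$ as in Step 4 of the previous proof, with the individual-based model as the second triple. Then
\[
\Delta_j\cH=N\int_0^1Y\Delta_jX^\eps+\eps(N^\eps-N)+O(\eps^2),\qquad|\Delta_j\cH|\le C\eps(\cH^{1/2}+\eps).
\]
Since $Y$ is bounded in $W^{1,\infty}(0,2)$, \eqref{comp} gives
\[
\cH(t)=\cH(0)+\int_0^t\big(\mathcal G+O(\eps)\big)d\tau+\cM_t ,
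\]
where $\cM$ is the martingale with $d_j=\Delta_j\cH$. We apply~\eqref{expo} with $b=\eps$, and use~\eqref{stab}, \eqref{init} and~\eqref{path}. With probability at least $1-e^{-\lambda}$, for all $t\le T$,
\[
\cH(t)+\frac12\int_0^t\cD\,d\tau\le C\lambda\eps+C\int_0^t\big(1+\Lambda+\|v^\eps\|\big)\cH\,d\tau .
\]
By~\eqref{Lambda} and~\eqref{path}, the integral of the coefficient of $\cH$ has a deterministic bound. Gronwall's lemma yields
\begin{equation}\label{main}
\sup_{t\le T}\cH+\int_0^T\cD\,dt\le C_1\delta^2,\qquad\delta:=\sqrt{\lambda\eps},
\end{equation}
which contains~\eqref{rate}.

\medskip\noindent{\it Step 4: proof of~\eqref{rate2}.}
Let the force laws be nondegenerate, so that $\Lambda=1$. We work on the event~\eqref{main}. Since $Y$ is bounded, we may assume $\delta\le1$. Let $C_2\eps$ be a bound for $|\Delta_jX^\eps|$. For $\kappa\ge C_0^{1/2}\delta$ put
\[
Y_\kappa=\operatorname{sgn}(Y)(|Y|-\kappa)_+,\qquad\cH_\kappa=\frac12\int_0^2wY_\kappa^2,\qquad\omega(\kappa)=\big|\{t\le T:\sup_\xi|Y|>\kappa\}\big| .
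\]
Note that $\cH_\kappa(0)=0$. We claim that, for fixed $\kappa$, $q\ge1$ and $\sigma\in[T\delta,T]$, outside an event of probability $e^{-q\lambda}$,
\begin{equation}\label{DG}
\omega(\kappa-C_2\eps)\le\sigma\quad\Longrightarrow\quad\sup_{t\le T}\|Y_\kappa\|^2+\int_0^T\|\partial_\xi Y_\kappa\|^2dt\le Cq\,\delta^2\sigma .
\end{equation}

To see this, repeat the computation of Step 3 with the multiplier $Y_\kappa$ in place of $Y$. Nondegeneracy gives
\[
(u^\eps-u)\,\partial_\xi Y\le-c|\partial_\xi Y|^2+C\big(|e^\eps|^2+|w^\eps-w|^2\big),
\]
except between $\xi_*$ and $\xi_*^\eps$. That interval has length $O(\eps)$, and all terms are bounded on it. The drift of $\cH_\kappa$ vanishes when $\sup_\xi|Y|\le\kappa-C_2\eps$. By~\eqref{mech} and~\eqref{growth}, it is therefore at most
\[
-c\|\partial_\xi Y_\kappa\|^2+C\delta^2\mathbf 1_{\{\sup_\xi|Y|>\kappa-C_2\eps\}}+C\|e^\eps\|^2+C\big(\delta\|v^\eps\|+\cD^{1/2}\big)\cH_\kappa^{1/2}+C\cH_\kappa .
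\]
The last two terms are at most $C\sigma(\delta^2\|v^\eps\|^2+\cD)+C\sigma^{-1}\cH_\kappa$.

For the martingale part, take $d_j=\Delta_j\cH_\kappa$ when $\cH(t^-)\le C_1\delta^2$ and $d_j=0$ otherwise. This changes nothing on the event~\eqref{main}. We have $|d_j|\le C\eps(\cH_\kappa^{1/2}+\eps)$ and $|d_j|\le C\eps\sigma$, so~\eqref{expo} applies with $b=\eps\sigma$ and with $q\lambda$ in place of $\lambda$. Using~\eqref{path}, \eqref{main}, $\eps\le\delta^2$ and the premise of~\eqref{DG}, we obtain
\[
\cH_\kappa(t)+c\int_0^t\|\partial_\xi Y_\kappa\|^2d\tau\le Cq\,\delta^2\sigma+\frac C\sigma\int_0^t\cH_\kappa\,d\tau .
\]
The function $\cH_\kappa$ vanishes outside a set of times of measure at most $\sigma$, so Gronwall's lemma gives~\eqref{DG}.

Now let $\kappa_i=K\delta(2-2^{-i})$ and $\sigma_i=64^{-i}T$, where $K$ is a large constant. Trivially $\omega(\kappa_0)\le\sigma_0$. Suppose that $\omega(\kappa_i)\le\sigma_i$ and $\sigma_i\ge T\delta$. The level $\kappa=(\kappa_i+\kappa_{i+1})/2$ satisfies $\kappa-\kappa_i=2^{-i-2}K\delta\ge K\delta^2/4\ge C_2\eps$, so~\eqref{DG} applies with $\sigma=\sigma_i$ and $q=i+1$. Since $\sup_\xi|Y_\kappa|^4\le4\|Y_\kappa\|^2\|\partial_\xi Y_\kappa\|^2$, Chebyshev's inequality gives
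\[
\omega(\kappa_{i+1})\le CK^{-4}16^i(i+1)^2\sigma_i^2\le\sigma_{i+1},
\]
provided $K$ is large enough. By induction $\omega(2K\delta)\le T\delta$.

A last application of~\eqref{DG}, with $\kappa=3K\delta$, $\sigma=T\delta$ and $q=1$, gives $\sup_t\|Y_\kappa\|^2\le C\delta^3$. As $\partial_\xi Y$ is bounded, $\sup_\xi|Y_\kappa|^3\le C\|Y_\kappa\|^2$. Hence $\sup_{t,\xi}|Y|\le C\delta$. The exceptional events have total probability at most $4e^{-\lambda}$, and replacing $\lambda$ by $3\lambda$ removes the factor $4$.

For the densities, substitute $x=X^\eps(t,\xi)$ and compare both $\rho_l^\eps(t,X^\eps)$ and $\rho_l(t,X^\eps)$ with $\rho_l(t,X)$. This gives
\[
\|\rho_l^\eps(t)-\rho_l(t)\|_{L^1(\mathbb R)}\le C\big(\cD^{1/2}+\eps+\delta\,\TV(\rho_l(t);\mathbb R)\big).
\]
Since $\TV(\rho_l(t);\mathbb R)\le C(1+\|v\|)$, integration in time completes the proof of (ii).

\medskip\noindent{\it Step 5: proof of \textup{(iii)}.}
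The martingale $\mathcal N_t=N^\eps(t)-N^\eps(0)-\int_0^t\gamma^\eps N^\eps\,d\tau$ satisfies
\[
\mathbb E\,\mathcal N_T^2=\eps\,\mathbb E\big(N^\eps(T)-N^\eps(0)\big)\ge c_1\eps
\]
for some $c_1>0$ and small $\eps$, by~\eqref{rate}. Put $R=\gamma^\eps N^\eps-\gamma N$. By~\eqref{growth}, $R^2\le C(1+\Lambda)(\cH+\cD)$. Since \eqref{main} holds for every $\lambda\ge1$, we also have $\mathbb E\int_0^T(\cH+\cD)\,dt\le C\eps$.

Divide $[0,T]$ into $K$ equal intervals $T_i$. The increment of $\mathcal N$ over $T_i$ is the centred increment of $N^\eps$ minus the centred value of $\int_{T_i}R\,dt$. By the orthogonality of martingale increments and the Cauchy--Schwarz inequality,
\[
c_1\eps\le8K\sup_{t\le T}\operatorname{Var}N^\eps(t)+C\eps\max_i\int_{T_i}(1+\Lambda)\,dt .
\]
For a large $K$, independent of $\eps$, the last term is at most $c_1\eps/2$. This proves (iii).
\end{proof}

\begin{remark}
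Assumption~\ref{ass}\textup{(iii)} cannot be dropped from Theorem~\ref{thm:limit}. Let $I_A=[1,4]$, with $f_A=0$ on $[2,4]$, $g=0$ on $[1,3]$ and $g(4)>0$. Start from $1/\rho_l^0=\uz_l$ and $z_i=\uz_{l(i)}$. In the individual-based model no force ever acts and each initial gap of type $A$ divides exactly once, so $N^\eps(t)\to(2-e^{-g(4)t})N^0$. In~\eqref{FBP} the free boundaries are at rest and $\rho_A\le1/3$, so $N\le4N^0/3$. This is the only weak solution, because the duality argument of Section~\ref{sec:wp} does not use Assumption~\ref{ass}\textup{(iii)}.
\end{remark}

\section{Application to the JKR and Hertz force laws}\label{sec:examples}
In the following examples $\uz_l$ is the equilibrium intercellular distance, $g(\uz_A)>0$, and Assumption~\ref{ass} and~\eqref{inhib} are in force.

The cubic approximation of the Johnson--Kendall--Roberts (JKR) law used in~\cite[Section~5]{LMP} has a negative one-sided derivative at the equilibrium distance. It is nondegenerate on every compact range on which its derivative stays negative. There Theorems~\ref{thm:wp} and~\ref{thm:limit} apply in full.

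The power laws $F_l(z)=k_l(\uz_l-z)_+^p$ with $p>1$ are not covered by~\cite[Theorem~3.1]{LMP}. They satisfy $|f_A'|=cf_A^{1-1/p}$, so (U1) holds for $p<2$. This includes the Hertz law $p=3/2$. For these exponents we obtain uniqueness for all admissible data, together with the optimal estimate~\eqref{rate}. For $p\ge2$, the map $f_A^{-1}\circ f_B$ is affine, so (U3) holds for all data of bounded variation. For such data the solution is unique and the individual-based model converges to it.

\section{Discussion}\label{sec:disc}
We proved that the free-boundary problem of~\cite{LMP} has global solutions without smoothness of the data or nondegeneracy of the force laws. In the setting of~\cite{LMP} the solution is unique among all weak solutions, and it approximates the stochastic individual-based model with an error of optimal order $\eps^{1/2}$.

Some questions remain open. We have not decided whether uniqueness holds for every initial datum when (U1), (U2) and (U3) all fail; Theorem~\ref{thm:wp} shows only that the exceptions form a meagre set. Under (U3) alone we prove convergence of the individual-based model but no rate. The lower bound in Theorem~\ref{thm:limit} concerns the number of cells, and a central limit theorem would describe the fluctuations of the free boundaries as well. Finally, our arguments rely on the ordering of the cells and do not extend to higher dimensions.

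\begin{thebibliography}{99}
\bibitem{BPS} R.~E. Baker, A. Parker and M.~J. Simpson, \emph{A free boundary model of epithelial dynamics}, J. Theoret. Biol., 481 (2019), pp.~61--74.
\bibitem{BDM} M. Bertsch, R. Dal Passo and M. Mimura, \emph{A free boundary problem arising in a simplified tumour growth model of contact inhibition}, Interfaces Free Bound., 12 (2010), pp.~235--250.
\bibitem{BGHP} M. Bertsch, M.~E. Gurtin, D. Hilhorst and L.~A. Peletier, \emph{On interacting populations that disperse to avoid crowding: preservation of segregation}, J. Math. Biol., 23 (1985), pp.~1--13.
\bibitem{DM} M. Di Francesco and D. Matthes, \emph{The Aronson--B\'enilan estimate for a Lagrangian particle discretization of the porous medium equation}, arXiv:2602.06835.
\bibitem{FR} S. Fagioli and E. Radici, \emph{Solutions to aggregation-diffusion equations with nonlinear mobility constructed via a deterministic particle approximation}, arXiv:1801.10114.
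\bibitem{FCCL} C. Falc\'o, R.~M. Crossley, M. Conte and T. Lorenzi, \emph{Speed and stability of segregated waves in a pressure-based model of heterogeneous cell populations}, arXiv:2609.09043.
\bibitem{GT} L. Gosse and G. Toscani, \emph{Identification of asymptotic decay to self-similarity for one-dimensional filtration equations}, SIAM J. Numer. Anal., 43 (2006), pp.~2590--2606.
\bibitem{Harten} A. Harten, \emph{High resolution schemes for hyperbolic conservation laws}, J. Comput. Phys., 49 (1983), pp.~357--393.
\bibitem{LMP} T. Lorenzi, P.~J. Murray and M. Ptashnyk, \emph{From individual-based mechanical models of multicellular systems to free-boundary problems}, Interfaces Free Bound., 22 (2020), pp.~205--244; arXiv:1903.06590. The existence theorem of its Section~3, cited here as Theorem~3.1, is numbered 3.3 in the arXiv version.
\bibitem{M09} P.~J. Murray, C.~M. Edwards, M.~J. Tindall and P.~K. Maini, \emph{From a discrete to a continuum model of cell dynamics in one dimension}, Phys. Rev. E, 80 (2009), 031912.
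\bibitem{M12} P.~J. Murray, C.~M. Edwards, M.~J. Tindall and P.~K. Maini, \emph{Classifying general nonlinear force laws in cell-based models via the continuum limit}, Phys. Rev. E, 85 (2012), 021921.
\bibitem{RS} E. Radici and F. Stra, \emph{Deterministic particle method for nonlinear nonlocal scalar balance equations}, arXiv:2411.07148.
\bibitem{SS} F. Santambrogio and S. Schulz, \emph{Segregated solutions of a degenerate cross-diffusion system with drifts}, arXiv:2606.16367.
\bibitem{Vazquez} J.~L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
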